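\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\overset{d}{=}}
\newcommand{\arc}[2]{[\![#1,#2]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Which intensity processes build the stable trees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldschmidt and Hill obtained the $\alpha$-stable tree from a line-breaking construction whose intensity is a measure-changed stable subordinator. We strengthen their theorem to a necessary and sufficient condition. Among all increasing processes started from $0$, theirs is the only one which yields the $\alpha$-stable tree, even when the tree is viewed as a metric space with no root and no measure. If the process may start above $0$, the only further freedom is to move one jump to time $0$, choosing it independently of the jump times given the jump sizes. The same classification holds for every mixture of inhomogeneous continuum random trees.

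We also give an inversion formula which recovers the law of an arbitrary intensity process from the law of its rooted tree, whenever that tree is compact. Finally, we show that mixtures of inhomogeneous continuum random trees are essentially the only trees whose random finite-dimensional distributions are realised by such a construction.
\end{abstract}

\section{Introduction}

\subsection{Line-breaking and the $\alpha$-stable trees}

Fix $\alpha\in(1,2)$. The $\alpha$-stable tree $(\T_\alpha,d_\alpha,\mu_\alpha)$ is the compact measured $\R$-tree coded by a normalised excursion of the spectrally positive L\'evy process with Laplace exponent $\lambda^\alpha$; see \cite{DLG02,Duq}. Goldschmidt and Hill \cite{GH} showed that it can be assembled from line-segments in the manner of Aldous' construction \cite{Ald} of the Brownian continuum random tree. We determine all the ways of doing so within their framework.

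An \emph{intensity process} is a random non-decreasing c\`adl\`ag function $\tau:\R^+\to\R^+$ with $\tau_t\to\infty$, where $\R^+=[0,\infty)$. Let $\nu$ be the measure with $\nu([0,t])=\tau_t$. A positive value of $\tau_0$ counts as a jump at time $0$. Given $\tau$, let
\[
\Pi=\{(Y_k,Z_k):k\ge1\},\qquad Y_1<Y_2<\cdots,
\]
be a Poisson process on $\{(y,z):0\le z<y\}$ of intensity $dy\,\nu(dz)$. Break $\R^+$ at the \emph{cuts} $Y_k$, and glue the open end of the \emph{stick} $(Y_k,Y_{k+1}]$ to the \emph{attachment point} $Z_k$. This defines a tree metric $d$ on $\R^+$. Its completion $(\T,d)$, rooted at $0$, is the tree \emph{generated by} $\tau$. We write $\T_t=([0,t],d)$ and $\mu_k=\frac1k\sum_{i\le k}\delta_{Y_i}$. If almost surely $\mu_k$ converges weakly to a non-atomic measure $\mu$ of full support, we say that $\tau$ generates a \emph{continuum tree}.

Let $p$ be the probability density on $\R$ with Laplace transform $\exp(\lambda^\alpha)$, and let $\sigma$ be the subordinator with Laplace exponent $\alpha\lambda^{\alpha-1}$. Write $\widetilde\sigma$ for the process whose law on each interval $[0,t]$ has density
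\[
\exp\left(\int_0^t\sigma_s\,ds\right)\frac{p(-\sigma_t)}{p(0)}
\]
with respect to that of $\sigma$.

\begin{theorem}[Goldschmidt and Hill {\cite[Theorem 1.2]{GH}}]\label{thm:GH}
For $\tau=\widetilde\sigma$, the tree $\T$ is compact, $\mu=\lim_k\mu_k$ exists, and $(\T,d,\mu)\eqdist(\T_\alpha,d_\alpha,\mu_\alpha)$.
\end{theorem}

\subsection{Main results}

We say that an intensity process is \emph{of hub type} if
\begin{equation}\label{eq:hub}
\tau_t=\beta t+\sum_{i}\theta_i\Ind(E_i\le t),
\end{equation}
where $\beta\ge0$, the sequence $\theta_1\ge\theta_2\ge\dots>0$ is finite or tends to $0$, and the times $E_i\ge0$ are distinct. All of these may be random, and jumps of equal size are labelled in uniformly random order. We call $\theta=(\beta,\theta_1,\theta_2,\dots)$ the \emph{parameter} and the points $E_i\in\T$ the \emph{hubs}.

The process is \emph{exponential} if, in addition, $\sum_i\theta_i^2<\infty$ and, given $\theta$, the $E_i$ are independent with $E_i\sim\mathrm{Exp}(\theta_i)$. Exponential processes generate the mixtures of inhomogeneous continuum random trees (ICRTs) \cite{AP,CP}, and these are continuum trees \cite[Theorem 3.1 and Proposition 3.2]{BR}. By \cite[Proposition 5.4]{GH}, the process $\widetilde\sigma$ is exponential, with $\beta=0$ and with $(\theta_i)$ distributed as the ranked jumps of a normalised $\alpha$-stable excursion.

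Let $\rho$ be exponential. An \emph{admissible index} is a random variable $I$, equal to $0$ or to the label of a jump, which is conditionally independent of $(E_i)$ given $\theta$. We write $\rho^I$ for the process obtained by replacing $E_I$ by $0$, with $\rho^0=\rho$. Our main theorem places no assumption on $\tau$.

\begin{theorem}\label{thm:stable}
For an intensity process $\tau$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\T$ is a.s.\ compact and $(\T,d)\eqdist(\T_\alpha,d_\alpha)$ as unrooted metric spaces.
\item $\T$ is a.s.\ compact, $\mu=\lim_k\mu_k$ exists, and $(\T,d,\mu)\eqdist(\T_\alpha,d_\alpha,\mu_\alpha)$ as unrooted metric measure spaces.
\item $\tau\eqdist\widetilde\sigma^I$ for some admissible index $I$.
\end{enumerate}
In particular, if $\tau_0=0$ then $\tau$ generates the $\alpha$-stable tree if and only if $\tau\eqdist\widetilde\sigma$.
\end{theorem}

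This is a case of a result about all mixtures of ICRTs, compact or not. We say that $\tau$ and $\tau'$ \emph{generate the same unrooted tree} if at least one of the following holds.
\begin{itemize}
\item[(C)] Both trees are a.s.\ compact, and their isometry classes have the same law.
\item[(M)] Both processes generate continuum trees, and the measure-preserving isometry classes of $(\T,d,\mu)$ and $(\T',d',\mu')$ have the same law.
\end{itemize}
These laws are taken on the Gromov--Hausdorff and Gromov--Prokhorov spaces respectively.

\begin{theorem}\label{thm:icrt}
Let $\rho$ be exponential. An intensity process $\tau$ generates the same unrooted tree as $\rho$ if and only if $\tau\eqdist\rho^I$ for some admissible index $I$. In that case (M) holds, and so does (C) if the tree generated by $\rho$ is a.s.\ compact.
\end{theorem}

For example, $\tau_t=t$ is the only intensity process which generates the Brownian continuum random tree. Uniqueness persists well beyond the exponential class.

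\begin{theorem}\label{thm:unique}
Let $\tau$ and $\tau'$ be intensity processes. Then $\tau\eqdist\tau'$ in each of the following cases.
\begin{enumerate}[(a)]
\item The two trees are a.s.\ compact and have the same law as rooted metric spaces.
\item The processes generate the same unrooted tree, one of them is of hub type, and $\tau_0=\tau_0'=0$.
\end{enumerate}
\end{theorem}

A second feature of the construction in \cite{GH} is that it \emph{realises the random finite-dimensional distributions} of its limit. Setting $Y_0=0$, we take this to mean that $\mathbf D=(d(Y_i,Y_j))_{i,j\ge0}$ has the law of the distance matrix of the root and a sequence of independent samples from $\mu$. This property can also be characterised.

\begin{theorem}\label{thm:fdd}
Let $\tau$ be an intensity process with $\tau_0=0<\tau_t$ for all $t>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\tau$ is exponential.
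\item $\tau$ generates a continuum tree, and the construction realises its random finite-dimensional distributions.
\item The law of $\mathbf D$ is invariant under exchanging the indices $1$ and $2$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

Earlier work on line-breaking starts from a construction and identifies or studies the resulting tree. The ICRTs are due to Aldous and Pitman \cite{AP} and Camarri and Pitman \cite{CP}, and their description through the measure $\nu$ to Blanc-Renaudie \cite{BR}. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:fdd} is from \cite{AP}; the converse is our contribution. A line-breaking construction of the stable trees of a different kind, driven by a Markov chain, was found by Goldschmidt and Haas \cite{GHaas}. Wang \cite{Wang} identified the stable trees as mixtures of ICRTs. Blanc-Renaudie \cite{BRdeg} did so for L\'evy trees arising as Gromov--Prokhorov limits of Bienaym\'e trees, so Theorem~\ref{thm:icrt} applies to those trees too.

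The closest results in the inverse direction recover the \emph{sizes} of the jumps. Duquesne and Le Gall \cite[Theorem 4.7]{DLG05} obtain the local time of a branch point of a L\'evy tree by counting the subtrees of height at least $\eps$ there. Wang \cite{Wang} recovers the parameter of an ICRT from the degrees in sampled subtrees. Lemma~\ref{lem:coupling} below is a version of this idea for general $\tau$. The difficulty in our problem lies in the \emph{times} of the jumps. The tree does not record the order in which its sticks were added, so these times can only be recovered in law.

The idea is as follows. By a large time $t$, the number $N$ of sticks attached to the hub $E_i$ is Poisson with mean $\theta_i(t-E_i)$, and so
\[
\E\left[s^{N}e^{-(s-1)\theta_it}\,\middle|\,\tau\right]=e^{-(s-1)\theta_iE_i}.
\]
Here $N+2$ is a degree in $\T_t$ (when $E_i>0$) and $t$ is the total length of $\T_t$. We cannot locate $\T_t$ inside $\T$, but we can locate the subtree left after trimming a length $\eps$ from all the leaves, as in \cite{EPW}. Membership of this subtree is predictable when $\Pi$ is read backwards in time, so the identity survives in the limit $\eps\to0$. Reading $\Pi$ backwards along a single ancestral line is a device already used for compactness estimates in \cite{BR,GH}.

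We do not know whether the hub type assumption can be removed from Theorem~\ref{thm:unique}(b). This does not affect Theorems~\ref{thm:stable} and~\ref{thm:icrt}, where one of the two processes is exponential and the other is arbitrary.

Section~\ref{sec:trim} sets up the reverse-time change of measure. Sections~\ref{sec:rooted} and~\ref{sec:unrooted} treat rooted and unrooted trees, and Section~\ref{sec:fdd} proves Theorem~\ref{thm:fdd}. In Sections~\ref{sec:trim}--\ref{sec:unrooted} we work with compact trees; the changes needed under (M) are given in the Appendix.

\section{Trimming the tree}\label{sec:trim}

\subsection{A change of measure in reverse time}

Let $\F_R$ and $\G_R$ be generated by the points of $\Pi$ with $y\le R$ and $y>R$ respectively. They are independent given $\tau$. Let $n_R$ be the number of cuts in $[0,R]$. We write $|\cdot|$ for Lebesgue measure on $\R^+$, which is also the length measure of $\T$.

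Almost surely, no cut is an attachment point or an atom of $\nu$, and infinitely many sticks are attached to each atom of $\nu$. The points of $\T\setminus\R^+$ are leaves. For $u\in\R^+$, the ancestral line $\arc0u$ is a finite union of intervals, traversed in increasing order. If $S$ is an arc or a point, the \emph{depth} of a component $C$ of $\T\setminus S$ is $\sup_{u\in C}d(u,S)$.

For $t\ge0$, set
\[
D_t=\{u>t:\arc0u\supset(t,t+\delta)\text{ for some }\delta>0\},\qquad
h(t)=\sup_{u\in D_t}\big|\arc0u\cap(t,\infty)\big|.
\]
Following the ancestral line of $u$ backwards shows that $D_t$ and $h(t)$ are functions of $t$ and of the points of $\Pi$ with $y>t$. Up to points added in the completion, $D_t$ is a component of $\T\setminus\{t\}$ if $t$ is not a cut, and of $\T\setminus\{Z_k\}$ if $t=Y_k$. In both cases its depth is $h(t)$. Let
\[
A_\eps=\{t:h(t)>\eps\},\qquad L_\eps=|A_\eps|.
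\]
Write $\deg_\eps(x)$ for the number of components of $\T\setminus\{x\}$ of depth greater than $\eps$, and let $U_\eps=|\{x:\deg_\eps(x)\ge2\}|$. Then $L_\eps$ depends only on the rooted isometry class of $\T$, and $U_\eps$ only on the unrooted one.

\begin{lemma}\label{lem:basic}
Suppose that $\T$ is compact.
\begin{enumerate}[(a)]
\item The set $A_\eps$ is bounded.
\item If $(t,t+\eps]$ contains no cut then $t\in A_\eps$. Hence $|[0,R]\setminus A_\eps|\le(n_R+1)\eps$, and $L_\eps\to\infty$ as $\eps\to0$.
\item We have $L_\eps-\eps\le U_\eps\le L_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge K$ we have $h(t)\le\sup_{u}d(u,\T_K)$, which tends to $0$ as $K\to\infty$ by Dini's theorem. This gives (a), and (b) is immediate.

For all but countably many $t$, the set $\T\setminus\{t\}$ has two components, namely $D_t$ and the one containing the root. So $L_\eps-U_\eps$ is the length of the set of such $t\in A_\eps$ for which the root component has depth at most $\eps$. These points lie within distance $\eps$ of the root. Of any two of them, say $t$ and $t'$, one is an ancestor of the other, since otherwise the root component at $t$ would contain $D_{t'}$. They therefore lie on an arc of length at most $\eps$, which proves (c).
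\end{proof}

For $R\ge0$ and bounded measurable $g:\R^+\to[-1,\infty)$, define the $\G_R$-measurable variable
\[
W^R_\eps(g)=\exp\left(-\int_{A_\eps\cap(R,\infty)}dy\int_{[0,y)}g\,d\nu\right)\prod_{k:\,Y_k\in A_\eps\cap(R,\infty)}\big(1+g(Z_k)\big).
\]

\begin{lemma}\label{lem:mg}
If $\tau$ is deterministic and $\T$ is a.s.\ compact, then $\E[W^R_\eps(g)]=1$.
\end{lemma}

\begin{proof}
For $K>R$, define $W^{R,K}$ in the same way, with $(R,K]$ in place of $(R,\infty)$. Condition on $\G_K$ and let $y$ decrease from $K$ to $R$. We then see a marked Poisson process of bounded rate on a finite time interval, for which $\Ind(y\in A_\eps)g(z)$ is a bounded predictable function. The variable $W^{R,K}$ is the terminal value of the associated likelihood ratio martingale (see \cite[Chapter VIII]{Bre}), so $\E[W^{R,K}\mid\G_K]=1$.

The event $\{A_\eps\subset[0,K]\}$ belongs to $\G_K$, and on it $W^R_\eps(g)=W^{R,K}$. Thus
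\[
\E\big[W^R_\eps(g)\Ind(A_\eps\subset[0,K])\big]=\P(A_\eps\subset[0,K]).
\]
Now let $K\to\infty$ and use Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Recovering the attachment measure}

We regard $\nu$ as a measure on $\T$.

\begin{lemma}\label{lem:coupling}
Suppose that $\tau$ and $\tau'$ generate compact trees with the same law as unrooted (respectively, rooted) metric spaces. Then $(\tau,\Pi)$ and $(\tau',\Pi')$ can be coupled so that, almost surely, there is an isometry (respectively, a root-preserving isometry) $\phi:\T\to\T'$ satisfying
\[
\nu(\arc uv)=\nu'(\arc{\phi(u)}{\phi(v)})\qquad\text{whenever }u,v,\phi(u),\phi(v)\in\R^+.
\]
The case $u=v$ is included.
\end{lemma}

\begin{proof}
The isometry class of $\T$ is the limit of those of the $\T_t$, and so is a measurable function of $(\tau,\Pi)$ with values in a Polish space. Sample the common class first, and then sample each of $(\tau,\Pi)$ and $(\tau',\Pi')$ from its conditional law. It remains to express $\nu(\arc uv)$ in metric terms, by a formula valid for both trees.

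Choose deterministic $\eps_n\downarrow0$ such that $\P(L_{\eps_n}<n)\le2^{-n}$ for both trees. Almost surely $L_{\eps_n}\ge n$ for all large $n$. Condition on $\tau$, and let $B\subset[0,R]$ be an interval or a point. Put $\ell_n=|A_{\eps_n}\cap(R,\infty)|$, and let $N_n$ count the cuts in $A_{\eps_n}\cap(R,\infty)$ with attachment point in $B$. For $a\in\R$, Lemma~\ref{lem:mg} with $g=(e^a-1)\Ind_B$ gives
\[
\E\big[\exp\big(aN_n-(e^a-1)\nu(B)\ell_n\big)\,\big|\,\tau\big]=1.
\]
By Markov's inequality and the Borel--Cantelli lemma, $aN_n\le(e^a-1)\nu(B)\ell_n+2\log n$ for all large $n$. Divide by $\ell_n\ge n-R$, let $n\to\infty$, and then let $a\to0$ through rationals of either sign. Since $\ell_n\sim U_{\eps_n}$, we obtain
\[
U_{\eps_n}^{-1}\,\#\{k:Y_k\in A_{\eps_n},\ Z_k\in B\}\to\nu(B)\quad\text{a.s.}
\]
This holds simultaneously for all intervals whose endpoints are rational or are atoms of $\nu$, and hence, by monotonicity, for all bounded intervals.

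The arc $S=\arc uv$ is a finite union of intervals. With finitely many exceptions, the components of $\T\setminus S$ are exactly the sets $D_{Y_k}$ with $Z_k\in S$. Therefore
\[
\nu(S)=\lim_{n\to\infty}U_{\eps_n}^{-1}\,\#\{\text{components of }\T\setminus S\text{ of depth greater than }\eps_n\}.\qedhere
\]
\end{proof}

\section{An inversion formula for rooted trees}\label{sec:rooted}

If all of the trimmed tree lies on or above an arc from the root, then that arc is likely to be part of the first stick, along which we can read off $\tau$. This event is rare, but its probability can be compensated by a weight which is visible in the tree.

For $x\in\R^+$, let $S_x=\arc0x$ and $H_x=d(0,x)$. Define a path of lifetime $H_x$ by
\[
w_x(r)=\nu(\{u\in S_x:H_u\le r\}),\qquad0\le r\le H_x.
\]
Fix $c>1$. Call $x$ \emph{$\eps$-bare} if $h(x)>\eps$, every component of $\T\setminus S_x$ other than $D_x$ has depth at most $\eps$, and $L_\eps-H_x\ge2c$.

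\begin{proposition}\label{prop:rooted}
Let $\tau$ be any intensity process which generates a compact tree. Let $F\ge0$ be a bounded measurable functional of paths, vanishing unless the lifetime is at most $c-1$ and the terminal value is at most $c$. Then
\[
\lim_{\eps\to0}\E\left[\int_0^\infty\Ind(x\text{ is $\eps$-bare})\,F(w_x)\,e^{\nu(S_x)(L_\eps-H_x)}\,dx\right]
=\int_0^\infty\E\left[F(\tau|_{[0,x]})\,e^{-\int_0^x\tau_t\,dt}\right]dx.
\]
\end{proposition}

\begin{proof}
We may assume that $F\le1$ and $\eps<1$. Condition on $\tau$, fix $x>0$ with $\nu(\{x\})=0$, and write $X_\eps$ for the integrand on the left. Almost surely $x$ is neither a cut nor an attachment point. Let $\ell=|A_\eps\cap(x,\infty)|$, and let $\Gamma$ be the event that no cut in $A_\eps\cap(x,\infty)$ has its attachment point in $[0,x]$. Then
\[
W:=W^x_\eps(-\Ind_{[0,x]})=\Ind_\Gamma\,e^{\tau_x\ell}
\]
has mean $1$ and is independent of $\F_x$.

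Suppose that $x$ is $\eps$-bare. Then $\Gamma$ occurs: a cut $y$ violating it would give a set $D_y$ of depth greater than $\eps$, disjoint from $S_x\cup D_x$. Moreover $A_\eps\cap[0,x]=S_x$ up to a finite set, so $L_\eps-H_x=\ell\ge2c$. Finally, the event $B_\eps\in\F_x$ that all of $\T_x$ is within distance $\eps$ of $S_x$ occurs. As $\nu(S_x)\le\tau_x$, we deduce that
\begin{equation}\label{eq:Xbound}
X_\eps\le W\,e^{-2c(\tau_x-\nu(S_x))}\,\Ind\big(B_\eps,\ H_x\le c-1,\ \nu(S_x)\le c\big).
\end{equation}

We first find a dominating function. On the event in \eqref{eq:Xbound}, the tree $\T_x$ has height less than $c$, so every subinterval of $[0,x]$ of length $c$ contains a cut. With $v=e^{-c\tau_x}$, it follows that
\[
\E[X_\eps\mid\tau]\le e^{2c^2}v^2(1-v)^{\lfloor x/c\rfloor}\le4e^{2c^2}(1+x/c)^{-2},
\]
since $v^2(1-v)^n\le4/(n+2)^2$ on $[0,1]$. This bound is integrable in $x$ and depends on neither $\tau$ nor $\eps$. So it suffices to find the limit of $\E[X_\eps\mid\tau]$, and we drop the conditioning from the notation.

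On $\{Y_1<x\}$, the leaf $Y_1$ is at positive distance from $S_x$. By \eqref{eq:Xbound},
\[
\E[X_\eps\Ind(Y_1<x)]\le\P(B_\eps,\ Y_1<x)\to0.
\]
On $\{Y_1>x\}$ we have $S_x=[0,x]$, and
\[
X_\eps=F(\tau|_{[0,x]})\,W\,\Ind(h(x)>\eps,\ \ell\ge2c).
\]
Let $R=x+2c+1$, and let $C_\eps\in\F_R$ be the event that $(x,x+\eps]$ contains no cut and $(n_R+1)\eps\le1$. By Lemma~\ref{lem:basic}(b), the last indicator equals $1$ on $C_\eps$. Since $W\le e^{\tau_x(R-x)}W^R_\eps(-\Ind_{[0,x]})$, Lemma~\ref{lem:mg} gives
\[
\E[W\Ind_{C_\eps^c}]\le e^{\tau_x(R-x)}\P(C_\eps^c)\to0.
\]
Hence $\E[X_\eps]\to F(\tau|_{[0,x]})\P(Y_1>x)=F(\tau|_{[0,x]})\exp(-\int_0^x\tau_t\,dt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(a)]
In the coupling of Lemma~\ref{lem:coupling}, the integral on the left in Proposition~\ref{prop:rooted} takes the same value for both trees. So the right-hand side is the same for $\tau$ and $\tau'$. Fix $t$ and a bounded measurable $F_0\ge0$. For $c\ge t+2$ and a non-decreasing path $w$ of lifetime $\zeta$, take
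\[
F(w)=\Ind\big(t<\zeta\le t+1,\ w(\zeta)\le c\big)\,F_0(w|_{[0,t]})\,e^{\int_0^\zeta w(r)\,dr}.
\]
Letting $c\to\infty$ gives $\E[F_0(\tau|_{[0,t]})]=\E[F_0(\tau'|_{[0,t]})]$.
\end{proof}

\section{Unrooted trees: proof of the classification}\label{sec:unrooted}

\subsection{The degrees of the hubs}

Let $\tau$ be as in \eqref{eq:hub}, with at least $n$ jumps. Let $s=(s_1,\dots,s_n)\in[1,\infty)^n$, and put $s_j=1$ for $j>n$. We write $\tau^{(s)}$ for the process with the same drift and jump times as $\tau$, but with jump sizes $\lambda_j=s_j\theta_j$. The symbols $\P^s$ and $\E^s$ refer to the construction driven by $\tau^{(s)}$. Define
\[
G_\eps(s)=\prod_{j=1}^ns_j^{\deg_\eps(E_j)-2}\,e^{-(s_j-1)\theta_jU_\eps},
\qquad
\omega(s)=\prod_{j=1}^ns_j^{-\Ind(E_j=0)}\,e^{-(s_j-1)\theta_jE_j}.
\]
The first quantity involves only the unrooted tree, its hubs and their sizes. The second involves the jump times.

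\begin{proposition}\label{prop:degrees}
Suppose that $\tau$ is deterministic and generates a compact tree. Then $\sup_{\eps<1/2}\E[G_\eps(s)]$ is bounded by a constant depending only on $s$ and $\theta$. If $X\ge0$ is bounded and $\F_R$-measurable for some $R$, then
\[
\lim_{\eps\to0}\E[G_\eps(s)X]=\omega(s)\,\E^s[X].
\]
\end{proposition}

\begin{proof}
Let $g=\sum_{j\le n}(s_j-1)\Ind_{\{E_j\}}$ and $\kappa=\sum_{j\le n}(s_j-1)\theta_j$. The components of $\T\setminus\{E_j\}$ are the sets $D_{Y_k}$ with $Z_k=E_j$, the set $D_{E_j}$ and, if $E_j>0$, the component of the root. Thus
\[
\deg_\eps(E_j)-2\le\#\{k:Y_k\in A_\eps,\ Z_k=E_j\}.
\]
With Lemma~\ref{lem:basic}(c), this gives $G_\eps(s)\le e^{\kappa\eps}W^0_\eps(g)$. The first claim follows from Lemma~\ref{lem:mg}.

We may assume that $R>\max_{j\le n}E_j$. Let $\ell=|A_\eps\cap(R,\infty)|$. Among the cuts with attachment point $E_j$, let $m_j$ count those in $[0,R]$ and let $N_j$ count those in $A_\eps\cap(R,\infty)$. Then $G_\eps(s)=W^R_\eps(g)V_\eps$, where
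\[
V_\eps=e^{-\kappa(U_\eps-\ell)}\prod_{j=1}^ns_j^{\deg_\eps(E_j)-N_j-2}.
\]
We compare this with the $\F_R$-measurable variable
\[
V=e^{-\kappa R}\prod_{j=1}^ns_j^{m_j-\Ind(E_j=0)}.
\]
By Lemma~\ref{lem:basic}, we have $R-(n_R+2)\eps\le U_\eps-\ell\le R$. Also
\[
\deg_\eps(E_j)-N_j\le m_j+2-\Ind(E_j=0),
\]
with equality if $\eps<\eta$, where $\eta>0$ is the least depth of a component of any of the sets $\T_R\setminus\{E_j\}$, $j\le n$. Hence
\[
V\Ind(\eps<\eta)\le V_\eps\le Ve^{\kappa(n_R+2)\eps}.
\]
Both bounds are $\F_R$-measurable, and they converge to $V$ in $L^1$ because $n_R$ is Poisson. Since $W^R_\eps(g)$ has mean $1$ and is independent of $\F_R$, we get $\E[G_\eps(s)X]\to\E[VX]$. Finally,
\[
V/\omega(s)=\prod_{j=1}^ns_j^{m_j}e^{-(s_j-1)\theta_j(R-E_j)}
\]
is the density of $\P^s$ with respect to $\P$ on $\F_R$.
\end{proof}

\begin{corollary}\label{cor:identities}
Let $\tau$ be of hub type, and let $\tau'$ be any intensity process which generates the same unrooted tree. Then $\tau'$ is of hub type, and the two parameters have the same law. For almost every value of $\theta$, each of
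\begin{equation}\label{eq:stats}
\E[\omega(s)\mid\theta]\qquad\text{and}\qquad
\E\big[\omega(s)\,\P^s(d(E_i,E_j)\le\delta\mid\tau)\,\big|\,\theta\big]
\end{equation}
takes the same value for the two processes, for all $i\ne j$, all $n$, and all rational $s$ and $\delta>0$.
\end{corollary}

\begin{proof}
Use the coupling of Lemma~\ref{lem:coupling}. Atoms of $\nu$ and $\nu'$ are not leaves, so $\phi$ induces a size-preserving bijection between them. A closed interval $J$ in the interior of a stick of $\T'$ is an arc whose endpoints are not leaves. Hence $\nu'(J)$ equals $\beta|J|$ plus the sum of the atoms of $\nu'$ in $J$. So $\tau'$ is of hub type, with the same parameter as $\tau$.

Let $X$ be either $1$ or $\Ind(d(E_i,E_j)\le\delta)$. Once averaged over the labelling of equal jumps, $G_\eps(s)X$ takes the same value for the two trees. Take expectations given $\theta$ and let $\eps\to0$, using Proposition~\ref{prop:degrees} and dominated convergence.
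\end{proof}

Set $\widehat E_j=E_j$ if $E_j>0$. If $E_j=0$, let $\widehat E_j$ be a fresh $\mathrm{Exp}(\theta_j)$ variable. Then
\[
\E[\omega(s)\mid\theta]=\E\Big[\exp\Big(-\sum_{j\le n}(s_j-1)\theta_j\widehat E_j\Big)\,\Big|\,\theta\Big].
\]
By uniqueness of Laplace transforms, in the setting of Corollary~\ref{cor:identities} we have
\begin{equation}\label{eq:hat}
\big(\theta,(\widehat E_j)_j\big)\eqdist\big(\theta',(\widehat E'_j)_j\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(b)]
If $\tau_0=\tau'_0=0$, no jump time is $0$, so \eqref{eq:hat} gives $\tau\eqdist\tau'$.
\end{proof}

\subsection{Moving the root to a hub}

The next result gives sufficiency in Theorem~\ref{thm:icrt}, and does not need compactness. It is a continuum counterpart of the familiar fact that the root of a $p$-tree is independent of the underlying unrooted tree. The proof uses the original description of the ICRT from \cite{AP,CP} and the line-breaking bijection of \cite{ABDMM}.

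\begin{proposition}\label{prop:move}
Let $\rho$ be exponential with deterministic parameter, and let $i$ be the label of a jump. The trees generated by $\rho$ and $\rho^i$ can be coupled so that some isometry between them matches up all but finitely many of their cuts, in order. This isometry preserves $\mu$.
\end{proposition}

\begin{proof}
For $\rho$, let $e=E_i$. For $\rho^i$, let $e$ be the first cut with attachment point $0$. In both cases $e\sim\mathrm{Exp}(\theta_i)$, and up to time $e$ we see an independent construction driven by $\rho$ with its $i$th jump deleted. From time $e$ onwards the two constructions follow the same rules, starting from a marked point of $\T_e$. That point carries an atom $\theta_i$, the tree continues to grow from it, and the unused jumps arrive after independent exponential times. The only difference is that the marked point is $e$ for $\rho$ and $0$ for $\rho^i$.

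It therefore suffices to prove the following, for the construction without the $i$th jump and for fixed $t$: the law of $(\T_t,\nu|_{[0,t]},0,t)$, with the atoms labelled, is invariant under exchanging the two distinguished points.

For each $j\neq i$, the point $E_j$ and the cuts attached to it form a Poisson process of rate $\theta_j$, and these processes are independent. Restrict them to $[0,t]$. The drift contributes an independent Poisson number of pairs $\{Z_k,Y_k\}$, each consisting of two independent uniform points of $[0,t]$; label these pairs at random. By a \emph{group} we mean such a pair, or one of the Poisson processes which has at least two points. There are finitely many groups. Condition on the number of pairs and on the number of points of every process, so that all the points are independent and uniform.

The points of the groups divide $[0,t]$ into intervals, which are the edges of $\T_t$. Their lengths are exchangeable. They are also independent of the word formed by reading the group labels from left to right, and this word is uniform given the multiplicities of its letters. A group of size $m$ becomes a branch point of degree $m+1$. Label the leaves $0,Y_1,\dots,Y_{k-1},t$ of $\T_t$ by $0,1,\dots,k$.

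The map from words to shapes is a bijection onto the trees with these labelled leaves, labelled branch points and degrees. Its inverse lists the branch points on the path from leaf $0$ to leaf $1$, then those on the path from the part already explored to leaf $2$ (including the starting point), and so on. The shape is thus uniform, and the law of the tree with its edge-lengths is invariant under permuting the leaf labels. The remaining atoms of $\nu$ are placed independently according to length measure, and the non-atomic part of $\nu$ is $\beta$ times length measure. Both respect this symmetry.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:icrt} and~\ref{thm:stable}}

Identity \eqref{eq:hat} leaves open the possibility that the choice of the jump at time $0$ depends on the times of the other jumps. We exclude this by studying the probability that two hubs are very close.

\begin{proof}[Proof of Theorem~\ref{thm:icrt}]
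If $\tau\eqdist\rho^I$, condition on $(\theta,I)$ and apply Proposition~\ref{prop:move}.

Conversely, suppose that $\tau$ generates the same unrooted tree as $\rho$. By Corollary~\ref{cor:identities}, $\tau$ is of hub type, and we may condition throughout on a typical common value of $\theta$. Write $Q^\lambda=\bigotimes_j\mathrm{Exp}(\lambda_j)$. For a sequence $e=(e_j)$, let $e^i$ be obtained by replacing $e_i$ by $0$. Let $I$ be the label of the jump of $\tau$ at time $0$, with $I=0$ if there is none.

By \eqref{eq:hat}, $\widehat E$ has law $Q^\theta$. For $i\ge1$, put
\[
f_i(e)=\P(I=i\mid\widehat E=e),\qquad\text{so that}\quad\sum_{i\ge1}f_i\le1.
\]
On $\{I=i\}$, the coordinate $\widehat E_i$ is an independent $\mathrm{Exp}(\theta_i)$ variable, so we may choose $f_i$ not to depend on $e_i$. We must show that each $f_i$ is a.e.\ constant. This is clear if there is at most one jump, so assume that there are at least two.

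\medskip\noindent\emph{Step 1: an identity for the $f_i$.}
Fix a rational $s$ with $n\ge2$, and let $\lambda_j=s_j\theta_j$. Let $p_\delta(e)$ be the $\P^s$-probability that $d(e_1,e_2)\le\delta$ when the jump times are $e$. Weighting by $\omega(s)\prod_js_j$ turns $Q^\theta$ into $Q^\lambda$. It also turns the image of $Q^\theta$ under $e\mapsto e^i$ into the image of $Q^\lambda$. Equality of the second quantity in \eqref{eq:stats} for $\tau$ and $\rho$ therefore reads
\begin{equation}\label{eq:fi}
\sum_{i\ge1}\int f_i(e)\big(p_\delta(e^i)-p_\delta(e)\big)\,Q^\lambda(de)=0.
\end{equation}

\medskip\noindent\emph{Step 2: small distances.}
Let $a=e_1\wedge e_2$, $b=e_1\vee e_2$ and $M(e)=\tau^{(s)}_b$. Let $\lambda_*\in\{\lambda_1,\lambda_2\}$ be the size of the jump at $a$, and set
\[
\widetilde p_\delta(e)=\Ind(b-a\le\delta)+\delta\lambda_*.
\]
We claim that, whenever $a<b$,
\begin{equation}\label{eq:small}
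|p_\delta(e)-\widetilde p_\delta(e)|\le2\delta M(e),\qquad p_\delta(e)-\widetilde p_\delta(e)=o(\delta)\quad\text{as }\delta\to0.
\end{equation}
If $b-a\le\delta$, then $d(a,b)\le\delta$ unless $(a,b)$ contains a cut. So $1-\delta M\le p_\delta\le1$, and the bound follows. If $b-a>\delta$, then $d(a,b)\le\delta$ requires a cut in $(b-\delta,b)$. So $p_\delta\le\delta M$, and the bound follows again.

For the asymptotic, take $\delta<b-a$ and let $(y,z)$ be the last point of $\Pi$ with $y\in(b-\delta,b)$, if there is one. Then $d(a,b)=b-y+d(z,a)$. The case $z=a$ has probability $\delta\lambda_*(1+O(\delta))$. By the Mecke formula, the case $z\ne a$ contributes at most
\[
\delta\int_{[0,b)\setminus\{a\}}\P^s(d(z,a)\le\delta)\,d\tau^{(s)}_z,
\]
which is $o(\delta)$ by dominated convergence. This proves \eqref{eq:small}.

Now $M(e^i)\le M(e)+\max_j\lambda_j$ for every $i$, and
\[
\int M\,dQ^\lambda\le\lambda_1+\lambda_2+\Big(\beta+\sum_j\lambda_j^2\Big)\int b\,dQ^\lambda<\infty.
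\]
Since $\sum_if_i\le1$, dominated convergence allows us to replace $p_\delta$ by $\widetilde p_\delta$ in \eqref{eq:fi} at a cost of $o(\delta)$. As $\widetilde p_\delta$ depends only on $e_1$ and $e_2$, the terms with $i\ge3$ then vanish.

\medskip\noindent\emph{Step 3: the two remaining terms.}
Let $\varphi_1(e_2)$ and $\varphi_2(e_1)$ be obtained from $f_1$ and $f_2$ by integrating out $(e_j)_{j\ge3}$ under $Q^\lambda$. These functions take values in $[0,1]$ and do not depend on $\lambda_1$ or $\lambda_2$. Choose a sequence of rationals $\delta\downarrow0$ along which $\delta^{-1}\int_0^\delta\varphi_i(u)\,du$ converges to some $c_i$, for $i=1,2$. After division by $\delta$, the term $i=1$ is
\begin{multline*}
\int_0^\infty\varphi_1(u)\lambda_2e^{-\lambda_2u}\bigg(\frac{\Ind(u\le\delta)}{\delta}+\lambda_1
-\frac{Q^\lambda(|e_1-u|\le\delta)}{\delta}\\
-\lambda_1(1-e^{-\lambda_1u})-\lambda_2e^{-\lambda_1u}\bigg)\,du.
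\end{multline*}
The second fraction is at most $2\lambda_1$ and tends to $2\lambda_1e^{-\lambda_1u}$. So the integral converges to $\lambda_2\Phi_1(\lambda_1+\lambda_2)$, where
\[
\Phi_i(\Lambda)=c_i-\Lambda\int_0^\infty\varphi_i(u)e^{-\Lambda u}\,du.
\]
The term $i=2$ is symmetric, and we obtain
\[
\lambda_2\Phi_1(\lambda_1+\lambda_2)+\lambda_1\Phi_2(\lambda_1+\lambda_2)=0.
\]
By continuity, this holds for all $\lambda_1\ge\theta_1$ and $\lambda_2\ge\theta_2$. Splitting a given $\Lambda>\theta_1+\theta_2$ as $\lambda_1+\lambda_2$ in two different ways shows that $\Phi_1(\Lambda)=0$. By uniqueness of Laplace transforms, $\varphi_1$ is a.e.\ constant.

Consequently, for every bounded $\chi$ with $\int\chi(e_2)\,Q^\theta(de)=0$,
\[
\int f_1(e)\chi(e_2)\exp\Big(-\sum_{j=3}^n(s_j-1)\theta_je_j\Big)\,Q^\theta(de)=0.
\]
As $n$ and the rational $s_j\ge1$ vary, these exponentials span a dense subspace of the square-integrable functions of $(e_j)_{j\ge3}$. Hence $f_1$ is a.e.\ equal to a function which does not depend on $e_2$. The same argument applies to any pair of labels in place of $(1,2)$. So each $f_i$ is a.s.\ unchanged by resampling any finite set of coordinates, and is constant by Kolmogorov's zero--one law. Thus $I$ is independent of $\widehat E$ given $\theta$, which says that $\tau\eqdist\rho^I$ with $I$ admissible.
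\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Recall that $\widetilde\sigma$ is exponential. Theorem~\ref{thm:GH} and Proposition~\ref{prop:move} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Under (i), the processes $\tau$ and $\widetilde\sigma$ satisfy (C), so Theorem~\ref{thm:icrt} gives (iii).
\end{proof}

\section{Random finite-dimensional distributions}\label{sec:fdd}

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
The implication (i)$\Rightarrow$(ii) is \cite[Corollary 8]{AP}, applied conditionally on $\theta$ after rescaling; see also \cite[Section 3]{BR}. It is clear that (ii)$\Rightarrow$(iii). Assume (iii).

\medskip\noindent\emph{Step 1: rotations.}
The matrix $\mathbf D$ determines $\Pi$. Indeed $Y_1=d(Y_0,Y_1)$, and the distances from $Y_{k+1}$ to $Y_0,\dots,Y_k$ determine both its projection $Z_k$ on $\T_{Y_k}$ and the length $Y_{k+1}-Y_k$. In turn $\Pi$ determines $\nu$, which is a.s.\ the vague limit of $t^{-1}\sum_{Y_k\le t}\delta_{Z_k}$ as $t\to\infty$. Exchanging the indices $1$ and $2$ amounts to exchanging the intervals $(Z_1,Y_1]$ and $(Y_1,Y_2]$. This fixes $Z_1$ and $Y_2$, and replaces $\nu$ by its image under a rotation of $(Z_1,Y_2]$, viewed as a circle.

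The law of $(\nu,Z_1,Y_1,Y_2)$ is
\[
\P(d\nu)\,\nu(dz)\,dy\,dt\ \tau_t\,e^{-\int_0^t\tau_r\,dr}\,\Ind(z<y<t).
\]
So given $(\nu,Z_1,Y_2)$, the rotation is uniformly distributed. Let $F\ge0$ be a bounded, vaguely continuous function of $\nu$, and let $\overline F(\nu,z,t)$ be its average over rotations of $(z,t]$. By (iii), the variables $F(\nu)$ and $\overline F(\nu,Z_1,Y_2)$ have the same expectation against any non-negative function of the invariants $(z,t,\tau_{z-},\tau_z,\tau_t)$, evaluated at $z=Z_1$ and $t=Y_2$.

For $\eta>0$, let $z_\eta=\inf\{u:\tau_u>\eta\xi\}$, where $\xi$ is an independent uniform variable on $[0,1]$. Given $\nu$, the law of $z_\eta$ has a density $k_\eta(z)$ with respect to $\nu$ which is a function of $(\tau_{z-},\tau_z)$. Use the weight $\psi(t)k_\eta(z)/((t-z)\tau_t)$, where $\psi\ge0$ is continuous with compact support. This yields
\[
\int_0^\infty\psi(t)\,\E\Big[e^{-\int_0^t\tau_r\,dr}\,\Ind(z_\eta<t)\big(F(\nu)-\overline F(\nu,z_\eta,t)\big)\Big]\,dt=0.
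\]
As $\eta\to0$ we have $z_\eta\to0$, because $\tau_u>0$ for $u>0$. Moreover $\overline F(\nu,z_\eta,t)\to\overline F(\nu,0,t)$, since the rotated measures converge for all but countably many angles. We may therefore pass to the limit. Letting $F$ run through a countable determining class, we find that for almost every $t$ the finite measure
\[
q_t(d\nu)=e^{-\int_0^t\tau_r\,dr}\,\P(d\nu)
\]
is invariant under a uniform rotation of $(0,t]$, and hence under every rotation of $(0,t]$.

\medskip\noindent\emph{Step 2: exchangeability.}
Almost every $t$ is such that this invariance holds at all positive rational multiples of $t$. Fix such a $t$, and let $u=jt/n$ with $1\le j\le n$. The density $dq_t/dq_u=\exp(-\int_u^t\tau_r\,dr)$ is unchanged by rotations of $(0,u]$, so $q_t$ is invariant under these rotations. As $j$ varies, they generate all permutations of the $n$ blocks of length $t/n$ in $(0,t]$.

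Thus under $q_t$, normalised and conditioned on $\nu|_{(t,\infty)}$, the random measure $\nu|_{(0,t]}$ is exchangeable. By Kallenberg's representation theorem \cite[Chapter 1]{Kal}, it is the sum of a multiple $\beta$ of Lebesgue measure and of atoms whose locations are independent and uniform given $\beta$ and their sizes.

Write $\theta_i$ and $E_i$ for the sizes and locations of the atoms of $\nu$. Then
\[
\frac{d\P}{dq_t}=e^{\beta t^2/2}\prod_{i:E_i\le t}e^{\theta_i(t-E_i)}.
\]
Let $\mathcal H_t$ be generated by $\beta$, the sizes of the atoms in $(0,t]$, and $\nu|_{(t,\infty)}$. Under $\P$ and given $\mathcal H_t$, the locations of the atoms in $(0,t]$ are therefore independent, with laws $\mathrm{Exp}(\theta_i)$ conditioned to be at most $t$.

\medskip\noindent\emph{Step 3: letting $t\to\infty$.}
For $t>1$, each of these atoms lies in $[0,1]$ with conditional probability at least $1-e^{-\theta_i}$. Hence
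\[
\E[e^{-\tau_1}\mid\mathcal H_t]\le\prod_{i:E_i\le t}\big(1-(1-e^{-\theta_i})^2\big).
\]
The event that $\sum_i(1-e^{-\theta_i})^2=\infty$ belongs to every $\mathcal H_t$, and on it the product tends to $0$ as $t\to\infty$. Since $\tau_1<\infty$, this event is null. So $\sum_i\theta_i^2<\infty$, and $\tau$ is of hub type.

Label the jumps as in \eqref{eq:hub}. Given $\theta$ and the event $\{E_1,\dots,E_n\le t\}$, the times $E_1,\dots,E_n$ are independent exponential variables conditioned to be at most $t$. Letting $t\to\infty$ shows that $\tau$ is exponential.
\end{proof}

\appendix
\section{Appendix: continuum trees which need not be compact}

Compactness entered the proofs of Theorems~\ref{thm:icrt} and~\ref{thm:unique}(b) only through Lemmas~\ref{lem:mg} and~\ref{lem:coupling} and Proposition~\ref{prop:degrees}. We now prove these three statements for continuum trees, with unrooted measure-preserving isometries in Lemma~\ref{lem:coupling}. This covers case (M).

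We measure components by their mass instead of their depth. Let
\[
h(t)=\limsup_{k\to\infty}\mu_k(D_t),\qquad A_\eps=\{t:\eps<h(t)<1-\eps\},\qquad U_\eps=L_\eps=|A_\eps|,
\]
for $\eps<1/2$, and let $\deg_\eps(x)$ count the components of $\T\setminus\{x\}$ of mass greater than $\eps$. As before, $h(t)$ is a function of the points of $\Pi$ with $y>t$. It equals the $\mu$-mass of the component corresponding to $D_t$, whose boundary is a single point. So $U_\eps$ is the length of the set of points with mass greater than $\eps$ on both sides. It is an invariant of the unrooted space $(\T,d,\mu)$, and it tends to infinity as $\eps\to0$ because $\mu$ has full support.

\begin{proof}[Proofs of Lemmas~\ref{lem:mg} and~\ref{lem:coupling} for continuum trees]
We first check that $A_\eps$ is bounded. Otherwise there are $t_n\uparrow\infty$ with $h(t_n)>\eps$. The sets $D_{t_n}$ are pairwise nested or disjoint, and at most $1/\eps$ of them can be pairwise disjoint. So we may pass to a nested subsequence. The closure of $D_{t_n}$ is a subtree meeting $[0,t_n]$ in a single point. The intersection of these closures thus contains no non-trivial arc, and so has at most one point. It has mass at least $\eps$, contradicting the absence of atoms.

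The proof of Lemma~\ref{lem:mg} now applies unchanged. So does that of Lemma~\ref{lem:coupling}: the class of $(\T,d,\mu)$ is the Gromov--Prokhorov limit of those of $(\T_{Y_k},d,\mu_k)$, and at most one component of $\T\setminus S$ has mass at least $1-\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degrees} for continuum trees]
Keep the notation $g,\kappa,\ell,m_j,V_\eps,V$ from the compact case. Allowing for one component of mass at least $1-\eps$ at each hub, we have
\[
G_\eps(s)\le W^0_\eps(g)\prod_{j\le n}s_j,\qquad V_\eps\le\prod_{j\le n}s_j^{m_j+1}.
\]
The first inequality gives the uniform bound. Under the probability measure $\P_\eps=W^R_\eps(g)\cdot\P$, the law of $\Pi$ up to time $R$ is unchanged. By the second inequality, it therefore suffices to show that $V_\eps-V\to0$ in $\P_\eps$-probability.

We have $W^R_\eps(g)^2=W^R_\eps(2g+g^2)\exp(\ell\int g^2d\nu)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mg}, for every $C$,
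\[
\P_\eps(\ell\le C)^2\le e^{C\int g^2d\nu}\,\P(\ell\le C)\to0.
\]
Let $J\subset[0,R]$ be a non-empty open interval. Then $\nu(J)>0$, since otherwise a cut-free open subinterval of $J$ would be an open subset of $\T$ of zero mass. Let $\Gamma_J$ be the event that no cut in $A_\eps\cap(R,\infty)$ has its attachment point in $J$. If $g'$ equals $-1$ on $J$ and $g$ elsewhere, then $W^R_\eps(g)\Ind_{\Gamma_J}\le W^R_\eps(g')e^{-\ell\nu(J)}$. Hence $\P_\eps(\Gamma_J,\ \ell>C)\le e^{-C\nu(J)}$, and so $\P_\eps(\Gamma_J)\to0$.

Divide $[0,R]$ into $m$ equal intervals. With $\P_\eps$-probability tending to $1$, each of them has a subtree of mass greater than $\eps$ attached to it after time $R$. On this event, $A_\eps$ contains every $t\in[2R/m,R-2R/m]$ such that $[t,t+2R/m]$ is free of cuts. Thus $|[0,R]\setminus A_\eps|\le2(n_R+2)R/m$.

Suppose also that every component of every $\T_R\setminus\{E_j\}$, $j\le n$, contains one of the $m$ intervals. This is an event in $\F_R$ whose probability tends to $1$ as $m\to\infty$. Then each component of $\T\setminus\{E_j\}$ which meets $\T_R$ has mass greater than $\eps$, and so all the others have mass less than $1-\eps$. It follows that
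\[
V\le V_\eps\le V\exp\big(2\kappa(n_R+2)R/m\big).
\]
Letting $\eps\to0$ and then $m\to\infty$ completes the proof.
\end{proof}

\end{document}
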